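\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Knotted minimal surfaces]{On the realization of knotted surfaces by
minimal surfaces of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed connected oriented surface in the $4$-sphere is
obtained by capping off the ends of a complete embedded minimal surface of
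finite total curvature in $\rr^4$, and that the conformal structure of the
closed surface can be prescribed. As an application, we determine which groups
are fundamental groups of complements of such minimal surfaces.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Meeks and Yau \cite{Me-Y}, a properly embedded minimal surface
of finite topology in $\rr^3$ is determined up to ambient isotopy by its genus
and its number of ends; see also Frohman and Meeks \cite{Fr-Me}. In $\rr^4$
minimal surfaces can be knotted. Hass \cite{Ha} proved that every ribbon knot
bounds an embedded minimal disc in the round ball. Baader, Kutzschebauch, and
Wold \cite{B-K-W} constructed knotted proper holomorphic discs in $\cc^2$, and
so answered the question from Kirby's list on the existence of knotted complete
minimal surfaces.

The discs of Hass have boundary, and those of \cite{B-K-W} have infinite total
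curvature. Complete minimal surfaces of \emph{finite} total curvature are much
more rigid, since they are given by meromorphic data on a compact Riemann
surface \cite{Ch-Os}. The approximation theorems of \cite{A-F-L} and \cite{A-L}
produce embeddings by general position, hence only in $\rr^n$ with $n\ge5$. In
$\rr^4$ one has the complex algebraic curves and explicit examples of simple
topology, see \cite{Ho-Os}, \cite{Lee}. The study of these surfaces by means of
knot theory was begun by Soret and Ville \cite{S-V}.

Let $M\subset\rr^4$ be a connected oriented complete embedded minimal surface of
finite total curvature. Then $M$ is proper and transversal to the boundary of
every large ball $B_R$, see \cite{J-M}, \cite{S-V}. The intersection
$M\cap\partial B_R$ is called the \emph{link at infinity}. Suppose that this
link is trivial. Then it bounds a system of boundary-parallel discs in a second
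$4$-ball. Gluing this ball to $B_R$ we obtain a closed oriented surface in
$S^4$, well defined up to isotopy. We call it the \emph{closure} of $M$.

The \emph{realization problem} asks which knotted surfaces arise in this way.
For algebraic curves the answer is the unknotted sphere alone. Indeed, a
connected smooth curve with trivial link at infinity is a disc by
Kronheimer and Mrowka \cite{Kr-Mr}, and it is unknotted by the theorem of
Abhyankar, Moh, and Suzuki \cite{A-M}, \cite{Su}. For minimal surfaces we prove

\begin{main}
Let $S\subset S^4$ be a smooth closed connected oriented surface and $X$ a
compact Riemann surface of the same genus. Then there exist a finite set
$E\subset X$ and a proper conformal minimal embedding
$\Phi:X\setminus E\to\rr^4$ of finite total curvature whose image has trivial
link at infinity and closure isotopic to $S$.
\end{main}

Thus finite total curvature puts no restriction on the knot type, on the
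conformal type, or on the way they are combined. In particular, every $2$-knot,
ribbon or not, is the closure of an embedded minimal surface whose Weierstrass
data are rational.

In Section \ref{sec:groups} we deduce that the groups $\pi_1(\rr^4\setminus M)$,
with no assumption on the link at infinity, are exactly the groups having a
finite Wirtinger presentation with conjugate generators. We do not control the
number of ends, which cannot be bounded in terms of the genus. For this reason
the theorem does not settle the question of Soret and Ville
\cite[Question 1]{S-V}, which asks for a description of the minimal embeddings
of $\cc$.

\subsection{Scheme of the proof}
We present $S$ as a surface braid, that is, by a pair $(f,g)$ in which $f$ is a
meromorphic function on $X$ and $g=u+iv$ is a complex valued function separating
the points in the fibers of $f$. A minimal surface close to a multiple plane is
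given, to first order, by such a pair with \emph{harmonic} $g$. The proof has
three steps.
\begin{itemize}
\item We approximate $g$ by a harmonic function with many weak logarithmic
poles, and then give $f$ a pole with small residue at each of these points.
Every logarithmic pole turns into a thin neck leading to a new sheet. The knot
type is preserved.
\item We add terms of high degree to $g$ which keep the sheets apart all the way
to infinity.
\item We replace the multiple plane by an embedded surface of Enneper type which
grows much faster than $g$. A small multiple of $g$ displaces the sheets off
this surface. An explicit formula makes the result exactly minimal, and the
period problem is linear.
\end{itemize}

Surface braids go back to Rudolph \cite{Ru} and Viro, and we use the theory of
Kamada \cite{Ka-1}, \cite{Ka-2}. The approximation of a potential by a finite
sum of poles is the classical device of Runge and Hartogs--Rosenthal. Minimal
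surfaces made of sheets and small necks were constructed in $\rr^3$ by Traizet
\cite{Tr}. There the necks must satisfy balancing equations, whereas here the
periods are absorbed by a small change of the Enneper surface. That the
classical Enneper surface can be made embedded in $\rr^4$ was observed in
\cite{S-V}. We need a version of high order, with estimates.

\section{Harmonic surface braids and minimal surfaces}

\subsection{Knotted surfaces and surface braids}
We identify $\cp^1$ with the unit sphere in $\rr^3$ and regard $\cp^1\times\cc$
as an open subset of $\rr^4\subset S^4$ by means of the map
\[
(w,u+iv)\longmapsto(e^uw,v)\in\rr^3\times\rr .
\]
The identification is chosen so that this map preserves orientation. Note that
$v$ is the last coordinate of $\rr^4$. A system of disjoint properly embedded
discs in a $4$-ball is \emph{trivial} if the discs are simultaneously
boundary-parallel. We need two known facts.

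\begin{prop}\label{prop:known}
{\rm i)} Two trivial disc systems with the same boundary are isotopic relative
to the boundary. In particular, this holds for two systems of disjoint compact
discs properly embedded in $\rr^3\times[L,\infty)$ with the same boundary, if on
every disc the last coordinate is a Morse function with one critical point.

{\rm ii)} Let $\Delta\subset\cc$ be a disc and $A$ a finite set of its interior
points. A homomorphism from $\pi_1(\Delta\setminus A)$ to the braid group $B_d$
which sends the meridians to conjugates of $\sigma_1^{\pm1}$ and
$\partial\Delta$ to $1$ is the monodromy of a simple closed surface braid in
$\cp^1\times\cc$, and determines it up to isotopy. Every closed oriented surface
in $\rr^4$ is isotopic to such a surface, for every sufficiently large $d$.
\end{prop}

For i) see \cite{K-S-S}, \cite{Li}, and \cite{Ka-2}. Part ii) is the theorem of
Viro and Kamada, combined with stabilization, see \cite{Ka-1}, \cite{Ka-2}.

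\begin{defi}
A non-constant meromorphic function $f$ on $X$ is \emph{simple} if its critical
points are non-degenerate and its critical values are distinct and lie in the
disc $|w|<1/4$. We write $d$ for its degree, $Z$ for the set of its critical
points, and $Y$ for the complement of its poles. Over $|w|\ge1/4$ the surface
splits into $d$ \emph{sheets}. The restriction of a function $g$ to the $j$-th
sheet is denoted by $g_j(w)$.

Let $r\ge1$ and let $g=u+iv$ be smooth on $\{|f|\le r\}$. The pair $(f,g)$ is a
\emph{braid of radius $r$} if it embeds $\{|f|\le r\}$ in $\cc^2$ and, for a
suitable numbering of the sheets,
\begin{equation}\label{eq:order}
v_1(w)<v_2(w)<\dots<v_d(w)
\end{equation}
for $1/2\le|w|\le r$. Extend $g$ from $\{|f|\le r\}$ to a smooth function on $X$
so that \eqref{eq:order} holds for $1/2\le|w|\le\infty$. The image of $X$ in
$\cp^1\times\cc\subset S^4$ is the \emph{closure} of the braid.
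\end{defi}

The possible extensions form a convex set. Hence the isotopy class of the
closure does not depend on the extension. It does not change if we decrease $r$
or make a $C^1$-small change of $g$.

\begin{lem}\label{lem:braid}
{\rm i)} Let $(f,g)$ be a braid and $\kappa$ a sufficiently small positive
definite quadratic form on $\cc=\rr^2$. Then the part of the closure outside the
ellipsoid $\{(w,y)\in\cc^2:|w|^2+\kappa(y)<4/9\}$ is a trivial system of $d$
discs.

{\rm ii)} For $S$ and $X$ as in Main Theorem there is a braid $(f_0,g_0)$ on $X$
with closure isotopic to $S$ and with the following properties. The function
$g_0$ is defined on the whole of $X$ and equals the constant $ij$ in a
neighborhood of the $j$-th sheet. Near each critical point of $f_0$, either
$g_0$ or $\bar g_0$ is a holomorphic local coordinate.
\end{lem}

\begin{proof}
i) By linear interpolation we deform $g$, keeping \eqref{eq:order}, until
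$g_j=ij$ for $|w|\ge3/5$. If $\kappa$ is small, the surface stays transversal to
the boundary of the ellipsoid. Now the $j$-th disc lies in the hyperplane $v=j$,
which meets the ellipsoid in a $3$-ball. A properly embedded disc in the
complement of a $3$-ball in $\rr^3$ is boundary-parallel. The hyperplanes are
disjoint, so the system is trivial.

ii) The surface $X$ carries simply branched functions of every large degree $d$,
see \cite{Ful}. After a M\"obius transformation we obtain a simple function
$f_0$. Present $S$ by a monodromy of the same degree. By the theorem of
L\"uroth and Clebsch, connected simply branched coverings of the sphere of given
degree and genus are topologically equivalent. So we can transport the monodromy
to the disc $|w|\le1/4$ in such a way that its underlying covering is $f_0$.

Realize it by a smooth map from the complement of the critical values to the
space of $d$-point subsets of $\cc$. We may take this map equal to
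$\{i,2i,\dots,di\}$ near $\{|w|\ge1/4\}$. Near a critical value $w_0$ we may
take it to consist of $d-2$ constants and either the two values of
$\sqrt{w-w_0}$ or their conjugates. This defines $g_0$.
\end{proof}

\subsection{Harmonic braids}
For a real harmonic function $u$ we put $\omega_u=2\partial u$. This is a
holomorphic $1$-form with $du=\re\omega_u$.

\begin{defi}
A braid $(f,g)$ is \emph{harmonic} if $g=u+iv$ is harmonic on the whole of $Y$,
the forms $\omega_u,\omega_v$ are meromorphic on $X$, and
\begin{equation}\label{eq:conf}
\omega_u(p)=\pm i\,\omega_v(p)\ne0\qquad\text{for every }p\in Z,
\end{equation}
with a sign depending on $p$. A harmonic braid of radius $2$ is \emph{tame} if
for some integer $K\ge1$ and some $c>0$ we have, for $|w|\ge2$ and $j\ne l$,
\begin{equation}\label{eq:tame}
u_j=O(|w|^K),\qquad v_j=O(|w|^{2K}),\qquad |g_j(w)-g_l(w)|\ge c|w|^K.
\end{equation}
\end{defi}

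Condition \eqref{eq:conf} implies that $dg$ is invertible on $Z$, so that
$(f,g)$ is an immersion. It is restored after a small perturbation as follows.
Fix local coordinates at the points of $Z$. By the Riemann--Roch theorem there
are meromorphic functions $e_p$, $p\in Z$, holomorphic on $Y$, such that the
derivative of $e_p$ is $1$ at $p$ and $0$ at the other points of $Z$. A small
error in \eqref{eq:conf} is removed by adding $\re\sum\mu_pe_p$ to $u$, with
small $\mu_p\in\cc$. We call this the \emph{correction at $Z$}.

Fix a smooth function $\ell(r)$ which equals $r^2-1$ near $0$, equals $\log r$
for $r\ge1$, and has positive derivative for $r>0$. Put
$\ell_\eta(r)=\log\eta+\ell(r/\eta)$.

\begin{lem}\label{lem:poles}
Let $(f_0,g_0)$ be as in Lemma \ref{lem:braid}. There are a finite set
$P=\{p_s\}\subset\{|f_0|<1/4\}$ and a function $g'=u'+iv'$ which is harmonic
off $P$ and the poles of $f_0$, has at most logarithmic singularities, satisfies
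\eqref{eq:conf}, and has the following properties.
\begin{itemize}
\item[a)] The points $w_s=f_0(p_s)$ are regular values of $f_0$, and
$\re(w_s-w_{s'})^2\ne0$ for $s\ne s'$. In the coordinate $z_s=f_0-w_s$, the
function $g'-c_s\log|z_s|$ is harmonic near $p_s$. Here $c_s=a_s+ib_s$ with
$a_sb_s\ne0$, and the $b_s$ are distinct.
\item[b)] The map $(f_0,g')$ is an injective immersion on
$\{|f_0|\le4\}\setminus P$, and $|g'-g_0|<1/4$ on $\{1/4\le|f_0|\le4\}$.
\item[c)] Let $g'_\eta$ be the smooth function on $X$ obtained from $g'$ by
replacing each $\log|z_s|$ by $\ell_\eta(|z_s|)$ and by passing to $g_0$ with a
fixed cut-off function on $\{7/2\le|f_0|\le4\}$. For small $\eta$ the map
$(f_0,g'_\eta)$ is an embedding with image isotopic to $S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal G(p,q)$ be the Green function of a conformal metric on $X$,
normalized to have the singularity $\log|z(p)-z(q)|$. Fix a pole $e$ of $f_0$
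and put $G(p,q)=\mathcal G(p,q)-\mathcal G(p,e)$. This real function is harmonic
in $p$ off $\{q,e\}$. We have
\[
g_0(p)=\mathrm{const}+\int G(p,q)\,d\mu(q),
\]
where $2\pi\mu$ is the Laplacian of $g_0$. It is a smooth complex measure of
total mass zero. Its support is a compact subset of $\{|f_0|<1/4\}$ containing
no critical point.

Divide the $w$-plane into squares of small side $h$. The components of their
preimages which meet the support of $\mu$ project bijectively; we call them
cells. Choose a point $q$ in a cell. The differences $g_0(q')-g_0(q)$, where
$q'$ runs over the other points of the fiber, span at most $d-1$ real lines.
Choose two lines which make angles at least $\pi/3d$ with all of these and with
each other. Decompose the mass of the cell along the two lines, discard zero
summands, and place the summands at points of the cell.

This gives points $p_s$ and weights $c_s=O(h^2)$. At most $2d$ points lie over
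one square, so we can arrange that $|w_s-w_{s'}|>h^2$. An arbitrarily small
change of the points and weights yields the inequalities in a). Put
\[
g'(p)=\mathrm{const}+\sum_sc_sG(p,p_s),
\]
with the same constant as above, and let $D_s$ be the disc $|z_s|<h^3$ about
$p_s$. Every fiber of $f_0$ has at most one point in $\bigcup D_s$.

Let $|f_0(p)|\le4$, and omit the $s$-th term of the sum if $p\in D_s$. For fixed
small $\varrho$ and $h<\varrho$, the cells within distance $\varrho$ of $p$
contribute $O(\varrho^2|\log\varrho|+h^2|\log h|)$ to the sum and to the
integral. On the remaining cells $G$ is uniformly continuous. Hence, uniformly
on $\{|f_0|\le4\}$ as $h\to0$,
\begin{equation}\label{eq:approx}
\begin{aligned}
g'(p)&=g_0(p)+o(1)&&\text{for }p\notin\textstyle\bigcup D_s,\\
g'(p)&\in g_0(p)+\rr c_s+o(1)&&\text{for }p\in D_s\setminus\{p_s\}.
\end{aligned}
\end{equation}
Near the critical points the functions are harmonic, so the convergence there is
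in $C^1$. We make the correction at $Z$. It preserves \eqref{eq:approx}.

Let $p\ne p'$ lie in one fiber. If both belong to a fixed small disc about a
critical point, then $g'(p)\ne g'(p')$ by the $C^1$-convergence. For all other
pairs $|g_0(p)-g_0(p')|$ has a positive lower bound $\theta$. If moreover
$p\in D_s$, then this difference makes an angle at least $\pi/4d$ with the line
$\rr c_s$. By \eqref{eq:approx},
\[
|g'(p)-g'(p')|\ge\theta\sin(\pi/4d)-o(1).
\]
This proves b) for small $h$. If $\eta<h^3$, every convex combination of $g_0$
and $g'_\eta$ also satisfies \eqref{eq:approx}. By the same argument these
combinations define an isotopy, which proves c).
\end{proof}

\begin{lem}\label{lem:necks}
There is a harmonic braid of radius $3$ on $X$ with closure isotopic to $S$.
\end{lem}

\begin{proof}
Since $f_0$ has large degree, there are meromorphic functions $h_s$ with the
principal part $1/z_s$ at $p_s$, at most simple poles at the poles of $f_0$, and
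no other poles. For small $t>0$ put
\begin{gather*}
f=f_0+t^2\sum_sh_s,\qquad v=v',\\
u=u'+\re\Big(\sum_s(\lambda_sth_s+\lambda'_st^2h_s^2)+\sum_p\mu_pe_p\Big),
\end{gather*}
where the $e_p$ are the functions associated with $f_0$. The function $f$ has
one critical point near each critical point of $f_0$, and two critical points
$z_s=\pm t(1+o(1))$ near each $p_s$. The values at the latter are
$w_s\pm2t+o(t)$. By the Riemann--Hurwitz formula there are no other critical
points. So $f$ is simple.

\smallskip
\emph{Step 1. Choice of the coefficients.} In the coordinate $x=z_s/t$ we have,
on compact subsets of $\cc^*$ and for bounded coefficients,
\[
\omega_u=\Big(a_s-\frac{\lambda_s}x-\frac{2\lambda'_s}{x^2}+o(1)\Big)\frac{dx}x,
\qquad\omega_v=(b_s+o(1))\frac{dx}x .
\]
We impose $\omega_u=\pm i\omega_v$ at the critical point near $x=\pm1$. At the
other critical points we impose this equation with the sign which it has for
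$g'$. We obtain a square linear system for $\lambda_s,\lambda'_s,\mu_p$. As
$t\to0$ it converges to the non-degenerate system
\[
a_s\mp\lambda_s-2\lambda'_s=\pm ib_s,\qquad\mu_p=0 .
\]
Hence it has a solution, and $\lambda_s\to-ib_s$, $\lambda'_s\to a_s/2$,
$\mu_p\to0$. With this choice $g=u+iv$ satisfies \eqref{eq:conf}. Also
$(f,g)\to(f_0,g')$ in $C^1$ on compact subsets of $\{|f_0|\le4\}\setminus P$.

Over $|w|\ge1/2$ the function $f$ has sheets close to those of $f_0$, and one
new sheet for each $s$. On the new sheet $|z_s|$ is comparable with $t^2/|w|$,
so that
\begin{equation}\label{eq:height}
v=b_s\log(t^2/|w|)+O(1).
\end{equation}
By a) and b) of Lemma \ref{lem:poles}, the sheets can be numbered so that
\eqref{eq:order} holds for $1/2\le|w|\le3$.

\smallskip
\emph{Step 2. Injectivity.} Suppose that for a sequence $t\to0$ there are points
$p\ne p'$ in $\{|f|\le3\}$ with the same image under $(f,g)$. We may assume that
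they converge in $X$. By b), one of the limits lies in $P$. Since $v(p)=v(p')$,
so does the other. Let $p\to p_s$ and $p'\to p_{s'}$, and put $z=z_s(p)$,
$z'=z_{s'}(p')$.

Assume first that $s\ne s'$. The numbers $t^2/z$ and $t^2/z'$ are bounded, so we
may assume that they have limits $\zeta$ and $\zeta'$. Then
$w_s+\zeta=w_{s'}+\zeta'$. If both limits are non-zero, then $v(p)=v(p')$ gives
$b_s=b_{s'}$, which is excluded. So let $\zeta'=0$ and $\zeta=w_{s'}-w_s$. Then
\[
t^2u(p)\to\tfrac12a_s\re\zeta^2\ne0,\qquad t^2u(p')\to0,
\]
a contradiction.

Assume now that $s=s'$. From $f(p)=f(p')$ we get $zz'=t^2(1+O(t^2))$, and from
$v(p)=v(p')$ we get $|z|/|z'|\to1$. So $z/t$ and $z'/t$ approach the unit circle.
Near this circle the maps $((f-w_s)/t,\,g-c_s\log t)$ converge in $C^1$, up to an
additive constant, to
\[
x\longmapsto\Big(x+\frac1x,\
c_s\log|x|+\re\Big(\frac{a_s}{2x^2}-\frac{ib_s}x\Big)\Big).
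\]
This map is an immersion, because \eqref{eq:conf} holds at $x=\pm1$. It sends
$e^{i\vartheta}$ to
$(2\cos\vartheta,\frac12a_s\cos2\vartheta-b_s\sin\vartheta)$, so it is injective
on the circle. Therefore the maps converging to it are eventually injective in a
fixed neighborhood of the circle. This is again a contradiction. Thus $(f,g)$ is
a braid of radius $3$ for small $t$.

\smallskip
\emph{Step 3. The closure.} Take $\eta=t^3$. Define a smooth function $\hat g$
on $X$ by $\im\hat g=\im g'_\eta$, and let $\re\hat g$ be obtained from $u$ by the
cut-off used in c) and by any smoothing inside the discs $|z_s|<\eta$. It agrees
with $g$ on $\{|f|\le3\}$. Formula \eqref{eq:height} holds for $\im\hat g$ with
$t^2/|w|$ replaced by $\max(t^2/|w|,\eta)$. So \eqref{eq:order} holds for all
$|w|\ge1/2$, and $(f,\hat g)$ parameterizes the closure.

The embeddings $(f,\hat g)$ and $(f_0,g'_\eta)$ of $X$ in $\rr^4$ have the same
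last coordinate $\hat v$. Fix a large $L$ and let $t$ be small. The set
$\{|\hat v|\ge L\}$ consists of small discs about the points $p_s$. On such a
disc $\hat v$ is the sum of $b_s\ell_\eta(|z_s|)$ and a fixed harmonic function.
Hence it has exactly one critical point there, and this point is non-degenerate.

The set $\{|\hat v|\le L\}$ does not depend on $t$, and on it the two embeddings
are $C^1$-close. After an isotopy of $\rr^4$ preserving the last coordinate, their
images agree in $\rr^3\times[-L,L]$. By Proposition \ref{prop:known}~i) the
images are isotopic. It remains to apply c).
\end{proof}

\begin{lem}\label{lem:tame}
There is a tame harmonic braid on $X$ with closure isotopic to $S$.
\end{lem}

\begin{proof}
Let $(f,u+iv)$ be the braid of Lemma \ref{lem:necks}. For large $K$ put
$\varphi(w)=(2w/5)^K$. Let $\chi(w)$ be a cut-off function equal to $0$ for
$|w|\le1/2$ and to $1$ for $|w|\ge1$. For $a=1,2$ consider the function on $Y$
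which equals $j\chi\re\varphi^a$ on the $j$-th sheet and vanishes elsewhere. Its
Laplacian is supported in $\{1/2\le|f|\le1\}$, has integral zero, and tends
uniformly to zero as $K\to\infty$. Subtracting the Green potential of this
Laplacian, we obtain a harmonic function $H_a$ on $Y$. The subtracted term tends
to zero uniformly on $X$.

For $0<\epsilon\le1$ put
\[
\tilde u=u+H_1+\re\sum\mu_pe_p,\qquad\tilde v=v-\epsilon H_2,
\]
where the last term of $\tilde u$ is the correction at $Z$. As $K\to\infty$, we
have $\mu_p\to0$ and $(\tilde u,\tilde v)\to(u,v)$ in $C^1$ on $\{|f|\le2\}$. So
we get a harmonic braid of radius $2$ with the same closure.

Let $j>l$, $b=j-l$, and $|w|\ge2$. Then
\[
\tilde u_j-\tilde u_l=U+b\re\varphi,\qquad
\tilde v_j-\tilde v_l=V-\epsilon b\re\varphi^2 .
\]
Here $|U|,|V|\le C|w|^\nu$, and $V\ge V_0>0$ for $|w|\le3$. The constants
$C,\nu,V_0$ do not depend on $\epsilon$ or on large $K$. We use the identity
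$\re\varphi^2=2(\re\varphi)^2-|\varphi|^2$. At a point where
$\tilde u_j=\tilde u_l$ it gives
\[
\tilde v_j-\tilde v_l\ge V+\epsilon|\varphi|^2-2\epsilon U^2 .
\]
Fix $\epsilon$ with $2\epsilon C^29^\nu<V_0$. Then the right hand side is
positive for $|w|\le3$. If $K$ is large, it is also positive for all $|w|\ge3$.
So the sheets are disjoint.

Finally, let $K>\nu$. The two upper bounds in \eqref{eq:tame} are clear. For the
lower bound let $|w|$ be large. If $|\re\varphi|\ge|\varphi|/2$, then
$|\tilde u_j-\tilde u_l|\ge|\varphi|/4$. Otherwise
$\re\varphi^2\le-|\varphi|^2/2$, and
$\tilde v_j-\tilde v_l\ge\epsilon|\varphi|^2/4$.
\end{proof}

\subsection{An embedded surface of Enneper type}
Let $k$ be a positive integer. Put
\[
N=2k,\qquad m=2k+1,\qquad n=4k+1,\qquad\alpha=\pi/2m,
\]
and define $\cE:\cc\to\cc\times\rr\times\rr$ by
\[
\cE(w)=\big(w-\bar w^n/n,\ \re w^m,\ \re(e^{i\alpha}w^k)\big).
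\]
Since $n+1=2m$, its first two components satisfy
\begin{equation}\label{eq:radius}
|\cE_1|^2+\tfrac4n\cE_2^2=h(|w|)^2,\qquad\text{where }h(r)=r+r^n/n.
\end{equation}
For $\rho\ge1$ we use the norm
$\|x\|_\rho=|x_1|\rho^{-n}+|x_2|\rho^{-m}+|x_3|\rho^{-k}$, and we put
$\rho(w)=\max(1,|w|)$. The notation $A\lesssim B$ means that $A\le Ck^CB$ with
$C$ independent of $k$.

\begin{lem}\label{lem:enneper}
{\rm i)} If $|w'|\le|w|$ and $\rho=\rho(w)$, then
\[
|w-w'|\lesssim\rho\,\|\cE(w)-\cE(w')\|_\rho .
\]

{\rm ii)} For large $k$ the same estimate holds for every $C^1$-map $\Psi$,
defined on $\cc$ or on $\{|w|\ge1/2\}$, whose derivatives in unit directions
satisfy $\|d\Psi-d\cE\|_{\rho(w)}\le2^{-k}/\rho(w)$.
\end{lem}

\begin{proof}
i) Put $r=|w|$, $r'=|w'|$, and $D=\|\cE(w)-\cE(w')\|_\rho$. By \eqref{eq:radius}
and the triangle inequality,
\[
(r-r')\rho^{n-1}/n\le h(r)-h(r')\le D\rho^n .
\]
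So $r-r'\lesssim D\rho$. On the disc of radius $\rho$ we have
$\|d\cE\|_\rho\lesssim1/\rho$. Moving $w'$ radially, we may therefore assume that
$r'=r$.

Write $w=re^{i(\psi+\chi)}$ and $w'=re^{i(\psi-\chi)}$. The three components of
$\cE$ give
\begin{gather}
\big|r\sin\chi+\tfrac1nr^ne^{-2im\psi}\sin n\chi\big|\le D\rho^n,\label{eq:e1}\\
r^m|\sin m\psi\,\sin m\chi|\le D\rho^m,\qquad
r^k|\sin(k\psi+\alpha)\sin k\chi|\le D\rho^k.\label{eq:e2}
\end{gather}

\emph{Case $|\sin m\psi|\ge1/m$.} By \eqref{eq:e2} we have
$r^n|\sin m\chi|\lesssim D\rho^n$. Since $|\sin n\chi+\sin\chi|\le2|\sin m\chi|$,
we may replace $\sin n\chi$ by $-\sin\chi$ in \eqref{eq:e1}, with an error
$\lesssim D\rho^n$. Moreover,
$|r-\frac1nr^ne^{-2im\psi}|\ge h(r)|\sin m\psi|$. Hence
$h(r)|\sin\chi|\lesssim D\rho^n$.

\emph{Case $|\sin m\psi|<1/m$.} Then $k\psi$ is within $\pi/4m$ of a multiple of
$\pi/m$. By the choice of $\alpha$ we get $|\sin(k\psi+\alpha)|\ge1/2m$, and so
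$r^n|\sin k\chi|\lesssim D\rho^n$. Since
\[
|\sin n\chi-\sin\chi|=2|\cos m\chi\,\sin2k\chi|\le4|\sin k\chi|,
\]
we may replace $\sin n\chi$ by $\sin\chi$ in \eqref{eq:e1}. Moreover,
$|r+\frac1nr^ne^{-2im\psi}|\ge h(r)|\cos m\psi|\ge h(r)/2$. Hence again
$h(r)|\sin\chi|\lesssim D\rho^n$.

Now $|w-w'|=2r|\sin\chi|$ and $h(r)\ge r\rho^{n-1}/n$, which proves i).

ii) Join $w$ to $w'$ by a path of length at most $2|w-w'|$ which lies in the
domain of $\Psi$ and in the disc of radius $\rho$. The increments of $\Psi$ and
$\cE$ along this path differ in the norm $\|\cdot\|_\rho$ by at most
$2^{1-k}|w-w'|/\rho$. For large $k$ this error is absorbed by i).
\end{proof}

\subsection{Proof of Main Theorem}
By Lemma \ref{lem:tame}, Main Theorem follows from

\begin{thm}\label{thm:transfer}
Let $(f,g)$ be a tame harmonic braid. Then there is a proper conformal minimal
embedding $\Phi:Y\to\rr^4$ of finite total curvature whose image has trivial link
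at infinity and the same closure as $(f,g)$.
\end{thm}

We first explain why a curved base surface is used. By \eqref{eq:conf} the form
\[
Q=(\omega_u^2+\omega_v^2)/df
\]
is holomorphic on $Y$. If $W_0$ is its primitive, then
$(f-\delta^2\overline W_0,2\delta u,2\delta v)$ is conformal and harmonic. But
$W_0$ is in general multivalued. Even when it is single valued, it grows faster
than $f$, so that for any $\delta>0$ the braid says nothing about the
self-intersections far from the origin. Both difficulties disappear when the
plane is replaced by the surface $\cE$.

\begin{lem}\label{lem:periods}
The map $q\mapsto[q(f)\,\omega_u]$ from the space of polynomials to $H^1(Y,\cc)$
is surjective.
\end{lem}

\begin{proof}
Join a generic point of $\cc$ to the critical values by segments $I_p$,
$p\in Z$. They form a tree $\Gamma$, and $Y$ deformation retracts onto the graph
$f^{-1}(\Gamma)$. The two lifts of $I_p$ which meet at $p$ form an edge
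$\gamma_p$. The other lifts have free ends. So every class in $H_1(Y,\cc)$ is
represented by a cycle $\sum n_p\gamma_p$.

The period of $q(f)\omega_u$ on this cycle is $\sum n_p\int_{I_p}q\,\theta_p$,
where $\theta_p$ is the difference of the two branches of $\omega_u$ over $I_p$.
The form $\theta_p$ is integrable. It is not identically zero, because
$\omega_u(p)\ne0$. By Mergelyan's theorem the polynomials are dense in
$C(\Gamma)$. Hence the period vanishes for all $q$ only if all $n_p$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The braid and the integer $K$ are now fixed. We take $k$ large and then
$0<\delta\le\delta_k$, where $\delta_k\le4^{-k}$ will be decreased finitely many
times. Constants $C$ depend only on the braid, and constants $C_k$ may also
depend on $k$. The symbol $o(1)$ denotes a quantity which tends to zero as
$k\to\infty$, uniformly in $\delta$ and in the points considered. We may assume
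that $C_k\delta=o(1)$ for each constant $C_k$ which occurs.

\smallskip
\emph{Step 1. Definition of $\Phi$.} Put
\[
\tau(w)=w^N+q(w),\qquad\sigma(w)=2^{-k}e^{i\alpha}w^{k-1}.
\]
Fix a finite dimensional space of polynomials on which the map of Lemma
\ref{lem:periods} is bijective. Choose $q$ in this space so that the form
\[
2\tau(f)\,\omega_u+2\sigma(f)\,\omega_v+\delta Q
\]
is exact. Let $W$ be its primitive which vanishes at a fixed point of
$\{|f|<1/4\}$. The homology of $Y$ is carried by $\{|f|<1/4\}$, so the
coefficients of $q$ are at most $C4^{-k}$. The degree of $q$ is bounded
independently of $k$.

Define $\Sigma:\cc\to\cc\times\rr\times\rr=\rr^4$ and $\Phi:Y\to\rr^4$ by
\begin{gather*}
\Sigma(w)=\Big(w-\overline{\int_0^w(\tau^2+\sigma^2)},\ \
2\re\int_0^w\tau,\ \ 2\re\int_0^w\sigma\Big),\\
\Phi=\Sigma\circ f+\delta\,(-\overline W,\ 2u,\ 2v).
\end{gather*}
The map $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ is harmonic, and
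\[
\partial\Phi_1=df,\qquad\partial\Phi_2=\tau\,df+\delta\omega_u,\qquad
\partial\Phi_3=\sigma\,df+\delta\omega_v .
\]
The definition of $W$ gives
$\partial\Phi_1\,\partial\overline\Phi_1+(\partial\Phi_2)^2+(\partial\Phi_3)^2=0$,
which means that $\Phi$ is conformal. At the zeros of $df$ we have
$\partial\Phi_2=\delta\omega_u\ne0$. So $\Phi$ is a minimal immersion.

On the sheets over $|w|\ge1/2$, with $\rho=\rho(w)$, condition \eqref{eq:tame}
gives $|\omega_u/df|\le C\rho^{K-1}$ and $|\omega_v/df|\le C\rho^{2K-1}$. Hence,
for large $k$,
\[
|dW/df|\le C|w|^N\rho^{K-1}+C2^{-k}\rho^{N+K-1}.
\]
Radial integration of the first term gains a factor $1/N$. So we obtain
\begin{equation}\label{eq:W}
dW=o(1)\ \text{ on }\{|f|\le3/4\},\qquad W=o(1)\,\rho(f)^{N+K}\ \text{ on }Y.
\end{equation}
In particular, $\Phi_1\sim-\bar f^n/n$ at every pole of $f$. Thus $\Phi$ is proper
and complete. Its total curvature is finite because $\partial\Phi$ is
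meromorphic on $X$, see \cite{Ch-Os}.

Let $\Lambda(x)=(x_1,\frac m2x_2,2^{k-1}kx_3)$. For $q=0$ the map $\Lambda\Sigma$
differs from $\cE$ only by the term containing $\sigma^2$. In general
$\|d(\Lambda\Sigma)-d\cE\|_\rho\le Ck4^{-k}/\rho$. The remaining part of
$\Lambda\Phi$ contributes at most $C_k\delta/\rho$ on each sheet. Therefore
Lemma \ref{lem:enneper}~ii) applies to $\Lambda\Sigma$ on $\cc$ and to
$\Lambda\Phi$ on each sheet over $|w|\ge1/2$. In particular, $\Phi$ is injective
on each of these sheets.

\smallskip
\emph{Step 2. The inner part.} Put $\Phi^0=(f,2\delta u,2\delta v)$ and
$\Phi^s=(1-s)\Phi^0+s\Phi$ for $0\le s\le1$. We claim that every $\Phi^s$ embeds
$Y'=\{|f|\le3/4\}$.

Fix a Riemannian metric on $Y'$. Suppose that $\Phi^s(p)=\Phi^s(p')$ for two
points at distance $\varrho>0$, and put $\xi=f(p)-f(p')$. For $|w|\le3/4$ both
$\tau$ and $\sigma$ are $o(1)$. The first component and \eqref{eq:W} give
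$|\xi|\le o(1)|\xi|+o(1)\delta\varrho$, so that $|\xi|=o(1)\delta\varrho$. The
other components give $\delta|g(p)-g(p')|=o(1)|\xi|$. Thus
$|\xi|+|g(p)-g(p')|=o(1)\varrho$. This is impossible, since $(f,g)$ is a fixed
embedding of the compact surface $Y'$. The same computation with a tangent vector
in place of the pair $p,p'$ shows that $\Phi^s$ is an immersion.

\smallskip
\emph{Step 3. The outer part.} Suppose that $\Phi(p)=\Phi(p')$ with $p\ne p'$.
Put $w=f(p)$, $w'=f(p')$, and $\xi=w-w'$. We may assume that $|w'|\le|w|$, and
then $|w|>3/4$ by Step 2. Let $\rho=\rho(w)$.

We have $\|\Lambda\Sigma(w)-\Lambda\Sigma(w')\|_\rho\le C_k\delta$. By Lemma
\ref{lem:enneper} it follows that $|\xi|\le C_k\delta\rho$. So $|w'|>1/2$, and by
Step 1 the points $p,p'$ lie on different sheets, say the $j$-th and the $l$-th.
Put
\[
U=u_j(w)-u_l(w),\qquad V=v_j(w)-v_l(w),\qquad\tau=\tau(w).
\]
We expand the equation $\Phi(p)=\Phi(p')$ at $w$. Using $|\xi|\le C_k\delta\rho$,
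$|\sigma|\le2^{-k}\rho^N$, and \eqref{eq:W}, we get
\begin{align}
|\xi-\overline{\tau^2\xi}|&\le o(1)\rho^{2N}|\xi|+o(1)\delta\rho^{N+K},
\label{eq:c1}\\
|\re(\tau\xi)+\delta U|&\le o(1)\rho^N|\xi|,\label{eq:c2}\\
\delta|V|&\le o(1)\rho^N|\xi|.\label{eq:c3}
\end{align}
There is an identity
\[
|\xi-\overline{\tau^2\xi}|^2+4(\re(\tau\xi))^2=(1+|\tau|^2)^2|\xi|^2 .
\]
Also $1+|\tau|^2\ge\rho^{2N}/2$ and $|U|\le C\rho^K$. Hence \eqref{eq:c1} and
\eqref{eq:c2} imply
\begin{equation}\label{eq:xi}
\rho^N|\xi|/\delta\le\big(o(1)+C\rho^{-N}\big)\rho^K .
\end{equation}
By \eqref{eq:c3} we conclude that $V=o(1)\rho^K$.

If $|w|\le2$, this contradicts \eqref{eq:order}. If $|w|\ge2$, then the right hand
side of \eqref{eq:xi} is $o(1)\rho^K$. Since $|\tau|\le2\rho^N$, inequality
\eqref{eq:c2} then gives $U=o(1)\rho^K$ as well. This contradicts the lower bound
in \eqref{eq:tame}. So $\Phi$ is injective, and $M=\Phi(Y)$ is properly embedded.

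\smallskip
\emph{Step 4. The isotopy type.} Consider the positive definite quadratic form
\[
\cQ(x)=|x_1|^2+\frac{m^2}nx_2^2+x_3^2 .
\]
By \eqref{eq:radius} and the estimates of Step 1, on each sheet over
$r=|w|\ge1/2$ we have
\[
\Big|\frac{\partial}{\partial r}\big(\cQ\circ\Phi-h(r)^2\big)\Big|
\lesssim2^{-k}\rho^{2n-1}.
\]
On the other hand, $(h^2)'\ge\rho^{2n-1}/n$ for $r\ge1/2$. So $\cQ\circ\Phi$ has
positive radial derivative there. On $Y'$ we have $\cQ\circ\Phi^s=|f|^2+o(1)$ in
$C^1$. It follows that $M$ is transversal to $\{\cQ=c\}$ for all $c\ge4/9$, and
that the part of $M$ in the ellipsoid $\Omega=\{\cQ\le4/9\}$ comes from the
interior of $Y'$.

At the poles of $f$ the component $\Phi_1$ and its derivative dominate the other
components. Hence $M$ is also transversal to all sufficiently high level sets of
all convex combinations of $\cQ$ and $|x|^2$. Thus for large $R$ the pair
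$(B_R,M\cap B_R)$ is diffeomorphic to $(\Omega,M\cap\Omega)$, with orientations
preserved.

By Step 2 the maps $\Phi^s$ form an isotopy transversal to $\partial\Omega$. So we
may replace $M$ by the image of $\Phi^0$. Dividing the last two coordinates by
$2\delta$, we obtain the braid $(f,g)$ inside the ellipsoid of Lemma
\ref{lem:braid}~i), with $\kappa(u+iv)=4\delta^2(m^2u^2/n+v^2)$. By that lemma the
boundary link is trivial, and attaching a trivial disc system gives the closure
of the braid.
\end{proof}

\section{Application to the fundamental group of the complement}\label{sec:groups}

\begin{defi}
A \emph{Wirtinger presentation} of a group is a finite presentation with
generators $x_1,\dots,x_r$ in which every relation has the form
$x_j=yx_ly^{-1}$, where $y$ is a word in the generators. It is \emph{connected}
if all the generators are conjugate in the group.
\end{defi}

By a theorem of Simon \cite{Si}, a group has a connected Wirtinger presentation
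if and only if it is isomorphic to $\pi_1(S^4\setminus S)$ for a smooth closed
connected orientable surface $S$. The following lemma is a standard consequence
of the maximum principle, compare \cite{Ha}.

\begin{lem}\label{lem:group}
Let $M\subset\rr^4$ be a connected orientable complete embedded minimal surface
of finite total curvature, and let $G=\pi_1(\rr^4\setminus M)$.

{\rm i)} The group $G$ has a connected Wirtinger presentation.

{\rm ii)} Suppose that the link at infinity is trivial and has $d$ components,
and let $S$ be the closure of $M$. Then $G\cong\pi_1(S^4\setminus S)$, and $G$ is
generated by $d$ elements.
\end{lem}

\begin{proof}
Choose the origin generically and $R$ large. Then $G=\pi_1(B_R\setminus M)$. The
function $|x|^2$ on $M$ is a Morse function. It is strictly subharmonic, so it
has no maxima. The exterior of $M$ in $B_R$ is therefore built from a ball by
attaching a $1$-handle for each minimum and a $2$-handle for each saddle, see
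\cite[Section 6.2]{Go-St}. The generators are meridians, and each saddle
identifies one oriented meridian with a conjugate of another. All meridians are
conjugate because $M$ is connected. This proves i).

The dual handle decomposition has no $1$-handles. So the group of the link at
infinity maps onto $G$. In case ii) this group is free of rank $d$, and it maps
isomorphically onto the group of a trivial disc system bounded by the link. Van
Kampen's theorem completes the proof.
\end{proof}

\begin{thm}\label{thm:groups}
{\rm i)} A group is the fundamental group of the complement of a connected
orientable complete embedded minimal surface of finite total curvature in
$\rr^4$ if and only if it has a connected Wirtinger presentation.

{\rm ii)} Every $2$-knot group is realized by such a surface of genus zero.
\end{thm}

\begin{proof}
The condition in i) is necessary by Lemma \ref{lem:group}~i). Conversely, take a
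closed surface $S$ with the given group. It exists by Simon's theorem in case
i), and it is a sphere in case ii). Apply Main Theorem to $S$ and use Lemma
\ref{lem:group}~ii).
\end{proof}

For example, all braid groups $B_d$ with $d\ge2$ occur. By Artin's spinning
construction, the group of every classical knot occurs in genus zero. So does the
group $\zz/3\rtimes\zz$ of the $2$-twist spun trefoil \cite{Ze}, which has
torsion.

\begin{rem}
The ranks of $2$-knot groups are unbounded. By Lemma \ref{lem:group}~ii), the
number of points of $E$ in Main Theorem therefore cannot be bounded in terms of
the genus. The least number of ends needed for a given $S$ is not determined by
our method. Nor do we know which non-trivial links occur at infinity.
\end{rem}

\end{document}
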